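\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wn}{\widehat{\nabla}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the pathwise estimate\\ for an effective dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X_t \in \R^n$ be a stationary solution of
$$
dX_t = -\nabla V(X_t)\,dt + \sqrt{2\beta^{-1}}\,dW_t,
$$
and let $\xi_t$ be the scalar diffusion obtained by replacing the drift of $X^1_t$ with the mean force. Legoll, Leli\`evre and Olla bounded $\E\big(\sup_{t \le T}|X^1_t-\xi_t|\big)$ in terms of a conditional Poincar\'e constant and a coupling constant. We give a short, self-contained proof of their estimate, in which no Poisson or resolvent equation is solved. The argument also removes their integrability assumption on the derivative of the mean force, and gives the bound in mean square with an explicit constant. Their quantitative averaging result follows in the same way.
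\end{abstract}

\section{Introduction}

In molecular dynamics, one often wishes to replace a high-dimensional diffusion by a closed equation for a single slow variable, and to know how much of the trajectory survives this reduction. The basic model is the overdamped Langevin dynamics
\begin{equation}
\label{eq:X}
dX_t = -\nabla V(X_t)\,dt + \sqrt{2\beta^{-1}}\,dW_t
\end{equation}
in $\R^n$, with a smooth potential $V$, an inverse temperature $\beta>0$ and a standard Brownian motion $W$. Its equilibrium is the probability measure $d\mu=\psi(x)\,dx$, where $\psi=Z^{-1}e^{-\beta V}$ and $Z<\infty$. Take the first coordinate as the slow variable, and define the mean force by
$$
b(\xi)=\E_\mu\big(\partial_1V(X)\,\big|\,X^1=\xi\big).
$$
The effective dynamics of Legoll and Leli\`evre~\cite{LL} is
\begin{equation}
\label{eq:eff}
d\xi_t=-b(\xi_t)\,dt+\sqrt{2\beta^{-1}}\,dW^1_t,\qquad \xi_0=X^1_0 .
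\end{equation}

The laws of $X^1_t$ and $\xi_t$ at a fixed time were compared in~\cite{LL}. The trajectories were compared by Legoll, Leli\`evre and Olla~\cite[Proposition~3]{LLO}, who proved that, at equilibrium,
\begin{equation}
\label{eq:LLO}
\E\Big(\sup_{0\le t\le T}|X^1_t-\xi_t|\Big)\le C\sqrt{\beta}\,\frac{\kappa}{\rho}.
\end{equation}
Here $\rho$ is a Poincar\'e constant for the conditional measures of $\mu$ given $X^1$, and $\kappa$ measures the coupling between $X^1$ and the other coordinates. They assume that $b$ is one-sided Lipschitz with constant $L_b$ and that
\begin{equation}
\label{eq:Calpha}
C_\alpha=\E_\mu\Big(\sup_{|s|\le|X^1|}|b'(s)|^2\Big)<\infty,
\end{equation}
and their constant $C$ depends on $T$, $L_b$ and $C_\alpha$.

The proof in~\cite{LLO} solves a Poisson equation on each hyperplane $\{x^1=\xi\}$, and then a resolvent equation on $\R^n$. It uses the smoothness of the solutions to apply a forward-backward martingale argument~\cite{LyonsZhang}, and lets the resolvent parameter tend to zero. It ends with a Gronwall lemma in expectation, which needs~\eqref{eq:Calpha} and the stationarity of both processes. The method has been extended to nonlinear vectorial reaction coordinates~\cite{LZ} and to non-reversible dynamics~\cite{LLS}; see also~\cite{Pepin} for a related approach to averaging. In~\cite{LZ,LLS}, the mean-square analogue of~\eqref{eq:LLO} is obtained for a globally Lipschitz effective drift. For a one-sided Lipschitz drift, \cite{LLS} keeps a condition of the type~\eqref{eq:Calpha}.

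\medskip

We prove~\eqref{eq:LLO} with no auxiliary equation, no elliptic regularity, and no use of~\eqref{eq:Calpha}. The setting and the statement (Proposition~\ref{prop:main}) are given in Section~\ref{sec:not}. With $f=b-\partial_1V$, the proof has three ingredients:
\begin{itemize}
\item a covariance bound on $f$, which is the Poincar\'e inequality applied twice (Section~\ref{sec:f});
\item a bound on the oscillation of $\int_0^t f(X_s)\,ds$, obtained by reversing time for smooth compactly supported vector fields only, and passing to $f$ by duality (Section~\ref{sec:osc});
\item a deterministic Gronwall argument, started from the last time at which the two trajectories met (Section~\ref{sec:gronwall}).
\end{itemize}
They are combined in Section~\ref{sec:proof}, and Section~\ref{sec:av} treats averaging.

The individual tools have earlier sources. The time reversal identity of Section~\ref{sec:reversal} goes back to Lyons and Zheng~\cite{LyonsZheng}; see~\cite{LyonsZhang}, and~\cite{Stoica} for its use with the divergence of a vector field. The resulting bound is a maximal inequality of Kipnis--Varadhan type~\cite{KV,Wu}, \cite[Lemma~2.4]{KLO}. The covariance bound is a dual form of the estimate on the Poisson problem in~\cite{LLO}. The last meeting time is a classical one-dimensional device, used for monotone drifts in~\cite[Proposition~2.3]{Marie}. Our contribution is the duality step that replaces both elliptic problems, and the observation that the last meeting time makes~\eqref{eq:Calpha} unnecessary. None of the results just cited is assumed below.

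\section{Notation, assumptions and main result}
\label{sec:not}

\subsection{Notation}

We write $x=(x^1,y)$ with $y\in\R^{n-1}$, and $\wn=(\partial_2,\dots,\partial_n)$. The marginal density of $x^1$ and the conditional density of $y$ are
$$
\varphi(\xi)=\int_{\R^{n-1}}\psi(\xi,y)\,dy,\qquad \psi^\xi(y)=\frac{\psi(\xi,y)}{\varphi(\xi)},
$$
so that $b(\xi)=\int\partial_1V(\xi,y)\,\psi^\xi(y)\,dy$. The norm in $L^2(\mu)$ of a function or of a vector field is denoted by $\|\cdot\|$.

A \emph{test field} is an element $\Phi=(\Phi_2,\dots,\Phi_n)$ of $C_c^\infty(\R^n;\R^{n-1})$. We set
\begin{equation}
\label{eq:div}
\wn^\star\Phi=-\frac1\psi\sum_{i=2}^n\partial_i(\psi\,\Phi_i)=\sum_{i=2}^n\big(\beta\,\Phi_i\,\partial_iV-\partial_i\Phi_i\big).
\end{equation}
The time horizon $T>0$ is fixed. The oscillation of a continuous function $z:[0,T]\to\R$ is $\osc z=\max z-\min z$.

As in~\cite{LLO}, $X$ and $\xi$ denote continuous solutions of~\eqref{eq:X} and~\eqref{eq:eff} on $[0,T]$. We use the classical reversibility of~\eqref{eq:X}: if $X_0\sim\mu$, then $X_t\sim\mu$ for all $t$, and $(X_{T-t})_{0\le t\le T}$ has the law of $(X_t)_{0\le t\le T}$.

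\subsection{Assumptions}

We keep the following three hypotheses of~\cite{LLO}. The first is a uniform Poincar\'e inequality: there is $\rho>0$ such that, for all $\xi$ and all $v$ with $v,\wn v\in L^2(\psi^\xi)$,
\begin{equation}
\label{eq:poincare}
\int_{\R^{n-1}}\Big(v-\int_{\R^{n-1}} v\,\psi^\xi\Big)^2\psi^\xi\le\frac1\rho\int_{\R^{n-1}}|\wn v|^2\,\psi^\xi .
\end{equation}
The second is that the coupling constant is finite:
\begin{equation}
\label{eq:kappa}
\kappa:=\|\wn\partial_1V\|<\infty .
\end{equation}
The third is the one-sided Lipschitz condition: there is $L_b\ge0$ such that
\begin{equation}
\label{eq:lip}
b(s)-b(r)\le L_b\,(r-s)\qquad\text{whenever } r\ge s .
\end{equation}
It says that $r\mapsto b(r)+L_br$ is nondecreasing, so $b$ is measurable and locally bounded. We need no further regularity of $b$.

\begin{remark}
\label{rem:trunc}
For smooth $v$, inequality~\eqref{eq:poincare} applies as soon as $\wn v\in L^2(\psi^\xi)$. Indeed, write its left-hand side as $\frac12\iint(v(y)-v(y'))^2\psi^\xi(y)\psi^\xi(y')\,dy\,dy'$ and apply it to $v$ truncated at $\pm k$. By Fatou's lemma this double integral is finite for $v$ itself, and then $v\in L^2(\psi^\xi)$ by Fubini's theorem.
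\end{remark}

\subsection{Main result}

\begin{proposition}
\label{prop:main}
Suppose that~\eqref{eq:poincare}, \eqref{eq:kappa} and~\eqref{eq:lip} hold and that $X_0\sim\mu$. Then
\begin{equation}
\label{eq:main}
\Big[\E\Big(\sup_{0\le t\le T}|X^1_t-\xi_t|^2\Big)\Big]^{1/2}\le 4\sqrt{2T}\,e^{L_bT}\,\sqrt{\beta}\,\frac{\kappa}{\rho}.
\end{equation}
\end{proposition}

By Jensen's inequality, this gives~\eqref{eq:LLO} with $C=4\sqrt{2T}\,e^{L_bT}$. It also gives the $L^p$ bounds, $1\le p<2$, of~\cite[Remark~4]{LLO}, without the additional moment conditions imposed there.

The starting point is the same as in~\cite{LLO}. Set
$$
f(x)=b(x^1)-\partial_1V(x),\qquad e_t=\int_0^tf(X_s)\,ds .
$$
The noise cancels when~\eqref{eq:eff} is subtracted from the first line of~\eqref{eq:X}, which leaves
\begin{equation}
\label{eq:diff}
X^1_t-\xi_t=\int_0^t\big(b(\xi_s)-b(X^1_s)\big)\,ds+e_t .
\end{equation}
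We shall bound $\osc e$ in mean square, and then bound $|X^1_t-\xi_t|$ by a multiple of $\osc e$ path by path.

As in~\cite{LLO,LZ}, other initial laws are reached by a change of measure.

\begin{corollary}
Suppose that~\eqref{eq:poincare}, \eqref{eq:kappa} and~\eqref{eq:lip} hold and that $X_0$ has a density $\psi_0$ with $\psi_0/\psi\in L^2(\mu)$. Then~\eqref{eq:LLO} holds with $C=4\sqrt{2T}\,e^{L_bT}\,\|\psi_0/\psi\|$.
\end{corollary}

\begin{proof}
The law of $(X_0,W)$ has density $(\psi_0/\psi)(X_0)$ with respect to its law at equilibrium. Apply the Cauchy--Schwarz inequality and~\eqref{eq:main}.
\end{proof}

\section{An estimate on $f$}
\label{sec:f}

\begin{lemma}
\label{lem:cov}
Under~\eqref{eq:poincare} and~\eqref{eq:kappa}, $f$ belongs to $L^2(\mu)$. Moreover, for every $g\in L^2(\mu)$ whose distributional gradient $\wn g$ is in $L^2(\mu)$,
$$
\int fg\,d\mu\le\frac{\kappa}{\rho}\,\|\wn g\| .
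$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the conditional expectation given $x^1$ under $\mu$. For almost every $\xi$, the function $g(\xi,\cdot)$ is in $L^2(\psi^\xi)$ and has weak gradient $\wn g(\xi,\cdot)\in L^2(\psi^\xi)$, by Fubini's theorem. Integrating~\eqref{eq:poincare} against $\varphi(\xi)\,d\xi$ gives
$$
\|g-\Pi g\|\le\rho^{-1/2}\|\wn g\| .
$$
The same argument for $\partial_1V$ (see Remark~\ref{rem:trunc}) gives $\|f\|\le\rho^{-1/2}\kappa$. Since $\Pi f=0$, we have $\int fg\,d\mu=\int f\,(g-\Pi g)\,d\mu$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Estimate on the term $\int_0^t f(X_s)\,ds$}
\label{sec:osc}

In this section $X_0\sim\mu$. For $h\in L^2(\mu)$, define
$$
N(h)=\Big[\E\Big(\sup_{0\le s\le t\le T}\Big|\int_s^th(X_r)\,dr\Big|^2\Big)\Big]^{1/2}.
$$
This is a seminorm, and $N(h)\le T\|h\|$ by stationarity. The quantity we want is $\E[(\osc e)^2]=N(f)^2$. We set $K=4\sqrt{2\beta T}$.

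\subsection{Time reversal for test fields}
\label{sec:reversal}

\begin{lemma}
\label{lem:reversal}
Every test field $\Phi$ satisfies $N(\wn^\star\Phi)\le K\|\Phi\|$.
\end{lemma}

\begin{proof}
Let
$$
A_t=\int_0^t\wn^\star\Phi(X_s)\,ds,\qquad M_t=\sqrt{2\beta^{-1}}\sum_{i=2}^n\int_0^t\Phi_i(X_s)\,dW^i_s .
$$
The It\^o--Stratonovich correction for $\int\Phi_i(X_s)\circ dX^i_s$ is $\beta^{-1}\int\partial_i\Phi_i(X_s)\,ds$. Hence, by~\eqref{eq:X} and~\eqref{eq:div},
\begin{equation}
\label{eq:strat}
S_t:=\sum_{i=2}^n\int_0^t\Phi_i(X_s)\circ dX^i_s=M_t-\beta^{-1}A_t .
\end{equation}
The process $\overline X_t=X_{T-t}$ has the law of $X$, so it solves~\eqref{eq:X} for a Brownian motion of its own filtration. Let $\overline S$, $\overline M$ and $\overline A$ be the corresponding processes. They satisfy~\eqref{eq:strat}, and $\overline M$ has the law of $M$.

Reversing time preserves an ordinary time integral and changes the sign of a Stratonovich integral:
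$$
\overline A_{T-t}=A_T-A_t,\qquad \overline S_{T-t}=-(S_T-S_t).
$$
The second identity holds because $S_T-S_t$ is the limit in probability, along partitions $(t_k)$ of $[t,T]$, of the sums
$$
\sum_{i=2}^n\sum_k\tfrac12\big(\Phi_i(X_{t_k})+\Phi_i(X_{t_{k+1}})\big)\big(X^i_{t_{k+1}}-X^i_{t_k}\big),
$$
which change sign when the points are taken in the opposite order. Adding~\eqref{eq:strat} for $X$ on $[t,T]$ and for $\overline X$ on $[0,T-t]$, we get
$$
2\beta^{-1}(A_T-A_t)=M_T-M_t+\overline M_{T-t}.
$$
By continuity, this holds almost surely for all $t$ at once. Therefore
$$
\osc A\le\frac\beta2\,\big(\osc M+\osc\overline M\big)\le\beta\Big(\sup_{[0,T]}|M|+\sup_{[0,T]}|\overline M|\Big).
$$
By Doob's inequality, each supremum has $L^2$ norm at most $2(\E M_T^2)^{1/2}=2\sqrt{2\beta^{-1}T}\,\|\Phi\|$. The lemma follows.
\end{proof}

\subsection{From test fields to $f$}

\begin{proposition}
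\label{prop:osc}
Under~\eqref{eq:poincare} and~\eqref{eq:kappa}, we have $N(f)\le K\kappa/\rho$.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem, there is a linear form $\ell$ on $L^2(\mu)$ with $\ell(f)=N(f)$ and $|\ell|\le N$. It is continuous, so $\ell(h)=\int gh\,d\mu$ for some $g\in L^2(\mu)$. By Lemma~\ref{lem:reversal},
$$
\Big|\int g\,\wn^\star\Phi\,d\mu\Big|\le K\|\Phi\|\qquad\text{for every test field }\Phi .
$$
The Riesz theorem then gives $G\in L^2(\mu;\R^{n-1})$ with $\|G\|\le K$ and $\int g\,\wn^\star\Phi\,d\mu=\int G\cdot\Phi\,d\mu$. By~\eqref{eq:div}, this reads
$$
-\int_{\R^n} g\,\sum_{i=2}^n\partial_i(\psi\,\Phi_i)\,dx=\int_{\R^n} G\cdot(\psi\,\Phi)\,dx .
$$
Since $\psi$ is smooth and positive, $\psi\,\Phi$ runs over all test fields. Thus $\wn g=G$ in the sense of distributions, and Lemma~\ref{lem:cov} yields
\[
N(f)=\int fg\,d\mu\le\frac\kappa\rho\,\|G\|\le K\,\frac\kappa\rho. \qedhere
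\]
\end{proof}

\begin{remark}
The form $\ell$ can be written down. If $N(f)>0$ and $\tau_-$, $\tau_+$ are the first times at which $e$ reaches its minimum and its maximum, one may take
$$
\ell(h)=\frac{1}{N(f)}\,\E\Big(\osc e\,\int_{\tau_-}^{\tau_+}h(X_s)\,ds\Big).
$$
So $g$ is a weighted, signed occupation density of $X$ during the largest swing of $e$, and Lemma~\ref{lem:reversal} bounds its gradient.
\end{remark}

\section{A Gronwall-type result}
\label{sec:gronwall}

The next lemma is a pathwise inequality of the kind sought in~\cite[Section~5]{LLO} under the sole hypothesis~\eqref{eq:lip}.

\begin{lemma}
\label{lem:gronwall}
Let $b$ satisfy~\eqref{eq:lip}, and let $p,q,e:[0,T]\to\R$ be continuous functions with $e_0=0$ and
$$
p_t-q_t=\int_0^t\big(b(q_s)-b(p_s)\big)\,ds+e_t,\qquad 0\le t\le T.
$$
Then $\sup_{[0,T]}|p-q|\le e^{L_bT}\osc e$.
\end{lemma}

\begin{proof}
Let $D=p-q$ and suppose that $D_t>0$. Since $D_0=0$, there is a last zero $\tau$ of $D$ in $[0,t]$, and $D\ge0$ on $[\tau,t]$. For $r\in[\tau,t]$, condition~\eqref{eq:lip} gives
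$$
D_r=\int_\tau^r\big(b(q_s)-b(p_s)\big)\,ds+e_r-e_\tau\le L_b\int_\tau^rD_s\,ds+\osc e .
$$
Gronwall's lemma yields $D_t\le e^{L_bT}\osc e$. If $D_t<0$, exchange $p$ and $q$ and replace $e$ by $-e$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}
\label{sec:proof}

By~\eqref{eq:diff} and Lemma~\ref{lem:gronwall}, almost surely,
$$
\sup_{0\le t\le T}|X^1_t-\xi_t|\le e^{L_bT}\osc e .
$$
By Proposition~\ref{prop:osc}, the $L^2$ norm of $\osc e$ is $N(f)\le4\sqrt{2\beta T}\,\kappa/\rho$. This proves~\eqref{eq:main}. \qed

\section{Application: the averaging estimate}
\label{sec:av}

For $\eps>0$, let $X^\eps$ solve the system in which the last $n-1$ coordinates are accelerated:
$$
\left\{
\begin{aligned}
dX^{\eps,1}_t&=-\partial_1V(X^\eps_t)\,dt+\sqrt{2\beta^{-1}}\,dW^1_t,\\
dX^{\eps,i}_t&=-\eps^{-1}\partial_iV(X^\eps_t)\,dt+\sqrt{2(\beta\eps)^{-1}}\,dW^i_t,\qquad 2\le i\le n .
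\end{aligned}
\right.
$$
This process is also reversible with respect to $\mu$. The following statement strengthens the averaging result of~\cite[Section~7]{LLO} to mean square, again without~\eqref{eq:Calpha}.

\begin{proposition}
Suppose that~\eqref{eq:poincare}, \eqref{eq:kappa} and~\eqref{eq:lip} hold and that $X^\eps_0\sim\mu$. Let $\xi$ solve~\eqref{eq:eff} with $\xi_0=X^{\eps,1}_0$. Then
$$
\Big[\E\Big(\sup_{0\le t\le T}|X^{\eps,1}_t-\xi_t|^2\Big)\Big]^{1/2}\le4\sqrt{2T}\,e^{L_bT}\,\sqrt{\beta\eps}\,\frac\kappa\rho .
$$
\end{proposition}

\begin{proof}
Define $e$, $N$, $A$ and $S$ with $X^\eps$ in place of $X$. Identity~\eqref{eq:diff} is unchanged. The integral $S$ involves only the differentials $dX^{\eps,i}$ with $i\ge2$, so~\eqref{eq:strat} becomes $S=M-(\beta\eps)^{-1}A$, where $\E M_T^2=2(\beta\eps)^{-1}T\|\Phi\|^2$. Lemma~\ref{lem:reversal} therefore holds with $K=4\sqrt{2\beta\eps T}$. The other steps apply as they stand.
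\end{proof}

\end{document}
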